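\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof for $x+y=\lfloor\alpha(n)\rfloor$]{A short proof of the partition and density theorems for $x+y=\lfloor\alpha(n)\rfloor$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson, Pan and Rodr\'iguez-Mart\'in determined the Hardy field functions $\alpha$ of polynomial growth for which $x+y=\lfloor\alpha(n)\rfloor$ has a solution with $x\neq y$ in one cell of every finite partition of $\N$. They also proved a density theorem for this equation, by means of a mean ergodic theorem that is uniform over all systems.

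We give a short proof of all three results. The only estimate for exponential sums that we quote is Weyl's qualitative theorem on polynomials. We apply it along progressions of fixed length, whose step is chosen to bring a Taylor coefficient close to a fixed irrational number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{joint upper density} of two subsets of $\N=\{1,2,\dots\}$ is
\[
\overline d(A_1,A_2):=\limsup_{N\to\infty}\ \min_{i=1,2}\frac{|A_i\cap[1,N]|}{N},
\]
and $\overline d(A):=\overline d(A,A)$ is the usual upper density. Furstenberg \cite{Fu77} and S\'ark\"ozy \cite{S78} showed that $A-A$ contains a nonzero square as soon as $\overline d(A)>0$. For $A+A$ there are congruence obstructions, and Erd\H os, S\'ark\"ozy and S\'os \cite{ESS89} asked for a partition theorem instead. Khalfalah and Szemer\'edi \cite{KS06} supplied it: if $p\in\Z[x]$ tends to $+\infty$ and takes an even value, then any finite coloring of $\N$ gives the same color to some $x\ne y$ with $x+y\in p(\N)$.

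Bergelson, Pan and Rodr\'iguez-Mart\'in \cite{BPR26} recently treated a much larger class of functions. Recall that a \emph{Hardy field} is a field of germs at $+\infty$ of real functions which contains the derivative of each of its members. A \emph{sub-polynomial} is a member of a Hardy field that is $O(x^l)$ for some $l$. Their partition theorem, which contains that of Khalfalah and Szemer\'edi, reads as follows.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{BPR26}}]\label{color}
For a sub-polynomial $\alpha$ tending to $+\infty$, these two properties are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item infinitely many terms of $(\lfloor\alpha(n)\rfloor)_{n\in\N}$ are even;
\item however $\N$ is finitely colored, some color class contains $x\neq y$ with $x+y=\lfloor\alpha(n)\rfloor$ for some $n\in\N$.
\end{enumerate}
Both of them hold if
\begin{equation}\label{far}
|\alpha(x)-p(x)|\to\infty\qquad\text{for all }p\in\Q[x].
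\end{equation}
\end{theorem}

The density problem is governed by the stronger condition
\begin{equation}\label{logfar}
\frac{|\alpha(x)-cp(x)|}{\log x}\to\infty\qquad\text{for all }c\in\R,\ p\in\Q[x].
\end{equation}

\begin{theorem}[{\cite[Theorems 1.4, 1.7, 1.8 and 1.11]{BPR26}}]\label{density}
Let $\alpha$ be a sub-polynomial tending to $+\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \eqref{logfar} holds and $\overline d(A_1,A_2)>0$, then $x+y=\lfloor\alpha(n)\rfloor$ has a solution with $x\in A_1$, $y\in A_2$, $x\neq y$ and $n\in\N$.
\item If \eqref{logfar} fails and $\alpha(x)/x\to\infty$, then there is a set $A$ with $\overline d(A)>0$ such that $A+A$ contains none of the numbers $\lfloor\alpha(n)\rfloor$.
\end{enumerate}
\end{theorem}

In \cite{BPR26}, part (a) is derived from the next result. By Boshernitzan's criterion \cite{B94}, its hypothesis is another way of stating \eqref{logfar}; we shall not need that criterion.

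\begin{theorem}[{\cite[Theorem 1.16]{BPR26}}]\label{ergodic}
Suppose that $\alpha$ is a positive sub-polynomial and that $(\kappa\alpha(n))_{n\in\N}$ is uniformly distributed modulo $1$ whenever $\kappa>0$. Then there are positive numbers $w(N)\searrow0$, depending only on $\alpha$, such that
\[
\bigg\|\sum_{n=1}^N\alpha'(n)\,f\circ T^{\lfloor\alpha(n)\rfloor}-\sum_{1\le m\le\alpha(N)}f\circ T^m\bigg\|_2\le w(N)\,\alpha(N)\,\|f\|_2
\]
for all $N\in\N$, all invertible measure-preserving transformations $T$ of a probability space, and all square-integrable $f$.
\end{theorem}

Our purpose is to prove these theorems more simply. The argument in \cite{BPR26} sorts sub-polynomials into three types and carries out a separate quantitative analysis for each. It uses the Kuzmin--Landau inequality, van der Corput's derivative tests, Weyl's inequality with a transference principle, and bounds for complete rational sums. Here one cancellation lemma, Lemma~\ref{key}, replaces all of these. Three observations make this possible.

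First, passing to a progression of step $q$ multiplies the $k$th Taylor coefficient of a phase by $q^k$. A small coefficient can therefore be tuned to $\pm\sqrt2+o(1)$, and then Weyl's theorem gives cancellation within a bounded number of terms. Second, to estimate the sums of $e^{2\pi i\beta\alpha(n)}$ uniformly for bounded $\beta$, it is enough to consider a convergent sequence of frequencies. One Taylor coefficient then decides the matter, so no simultaneous Diophantine approximation is needed. Third, for an integer polynomial, the modulus $W$ in the $W$-trick can be chosen to absorb the only denominator that matters. Every complete sum that we meet is then exactly zero.

Several ingredients are borrowed. From \cite{BPR26} we take the weight $\alpha'$, the reduction to a uniform exponential sum estimate, the device of freezing a logarithmic perturbation and rescaling through a Bohr set, and the shape of the example in Theorem~\ref{density}(b). Cutting a Hardy sequence into nearly polynomial blocks is a method used by Frantzikinakis \cite{Fr09}. Karagulyan and Petrosyan \cite{KP24} prove a second-difference criterion for uniform distribution by tiling with blocks that split into progressions. Lemmas~\ref{key} and~\ref{leading} are qualitative relatives of classical estimates of van der Corput and Weyl. For the $W$-trick see \cite{Gr05}, and for its use in comparing a polynomial with a linear function see \cite{PSS23,AS25,BPR26}.

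No result of \cite{BPR26} or \cite{KS06} is assumed. Since we argue by compactness, we obtain no explicit rate for $w(N)$, and so do not recover the quantitative supplements \cite[Theorems 1.18 and 1.19]{BPR26}. Nor do we revisit the density problem for nearly linear functions violating \eqref{logfar}, which is settled in \cite[Theorem 7.3]{BPR26}.

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{SecHardy} fixes notation and records three properties of sub-polynomials. Section~\ref{SecReduce} reduces Theorems~\ref{density}(a) and~\ref{ergodic} to an exponential sum estimate, which is established in Section~\ref{SecExp}. Theorem~\ref{color} is proved in Section~\ref{SecColor}, and Theorem~\ref{density}(b) in Section~\ref{SecFail}.

\section{Notation and facts about Hardy fields}\label{SecHardy}

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The symbols $O$, $o$, $\ll$ and $\asymp$ refer to large values of the variable, and their constants may depend on all fixed data. The parameters $N$ and $X$ are real from now on. Sums over $n\le X$ involving $\alpha$ start at a fixed integer beyond which $\alpha$ and $\alpha'$ are positive; this changes them by $O(1)$.

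Every Hardy field lies in one that contains $\R[x]$ and $\log x$. Every member of a Hardy field is eventually monotone and of constant sign, so it has a limit in $[-\infty,+\infty]$. For these standard facts see \cite{B81,R83}. In particular, a member that is bounded along some sequence tending to $+\infty$ is eventually bounded.

\begin{lemma}\label{hardy}
Let $\alpha$ be a sub-polynomial tending to $+\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha^{(k)}(x)\to0$ for all large $k$.
\item If $k=1$, or if $k\ge2$ and $x^k\alpha^{(k)}(x)$ is unbounded, then $\alpha^{(k+1)}(x)\ll|\alpha^{(k)}(x)|/x$. Hence $|\alpha^{(k)}|\asymp|\alpha^{(k)}(N)|$ on $[N,2N]$.
\item If \eqref{logfar} fails, then $\alpha=cp+r$ with $c>0$, $p\in\Z[x]$ and $r'(x)\ll1/x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\alpha^{(k)}$ has a nonzero limit, finite or not, then $|\alpha(x)|\gg x^k$.

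(b) Put $g=\alpha^{(k)}$. By L'H\^opital's rule, $xg'/g$ and $\log|g|/\log x$ have the same limit. It is not $+\infty$, because $g$ has polynomial growth by (a). It is not $-\infty$, by the hypothesis if $k\ge2$, and because $\alpha'$ is not integrable if $k=1$.

(c) Clearing denominators and adjusting signs, we find $c>0$ and $p\in\Z[x]$, possibly zero, such that $r=\alpha-cp$ makes $\lim r(x)/\log x$ finite. This limit equals $\lim xr'(x)$.
\end{proof}

\section{From exponential sums to solutions}\label{SecReduce}

Theorems~\ref{density}(a) and~\ref{ergodic} both follow from the estimate below, which corresponds to \cite[Theorem 4.1]{BPR26}. We prove it in Section~\ref{SecExp}.

\begin{theorem}\label{exp}
Let $\alpha$ be a sub-polynomial that tends to $+\infty$ and satisfies \eqref{logfar}. Then, uniformly in $\theta\in\R$,
\[
\sum_{n\le X}\alpha'(n)e(\theta\lfloor\alpha(n)\rfloor)=\sum_{1\le m\le\alpha(X)}e(\theta m)+o(\alpha(X)).
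\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ergodic} from Theorem~\ref{exp}]
A uniformly distributed sequence has no finite limit, so $\alpha\to+\infty$. Suppose that \eqref{logfar} fails, and write $\alpha=cp+r$ as in Lemma~\ref{hardy}(c). For a small fixed $\eta>0$ and all large $N$, the numbers $\alpha(n)/c$ with $N\le n\le(1+\eta)N$ then lie in an arc of length $1/2$ modulo $1$. This contradicts uniform distribution, so Theorem~\ref{exp} applies.

By the spectral theorem, a trigonometric polynomial in a unitary operator has norm at most its supremum on the circle. This gives the inequality with some $w_0(N)\to0$, and we take $w(N)=1/N+\sup_{M\ge N}w_0(M)$.
\end{proof}

To produce solutions we use the usual Parseval argument.

\begin{lemma}\label{count}
Let $(s_n)$ be a finite family of integers with real weights $w_n$, and let $J\subseteq\Z$ be finite. Suppose that
\[
\Phi(\theta):=\sum_{m\in J}e(\theta m)-\sum_nw_ne(\theta s_n)
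\]
satisfies $|\Phi|\le\Delta$ everywhere. If $A_1,A_2\subseteq\Z$ each have more than $2\Delta+1$ elements and $A_1+A_2\subseteq J$, then some $s_n$ equals $x+y$ with $x\in A_1$, $y\in A_2$ and $x\neq y$.
\end{lemma}

\begin{proof}
Choose disjoint sets $B_i\subseteq A_i$ of size $t=\lfloor\Delta\rfloor+1$, and put $S_i(\theta)=\sum_{x\in B_i}e(-\theta x)$. If $B_1+B_2$ contained no $s_n$, then orthogonality, Cauchy--Schwarz and Parseval would give
\[
t^2=\int_0^1\Phi(\theta)S_1(\theta)S_2(\theta)\,d\theta\le\Delta t<t^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}(a) from Theorem~\ref{exp}]
There are $\delta>0$ and arbitrarily large $M\in\N$ for which both sets $A_i\cap[1,M]$ have at least $\delta M$ elements. Choose $X$ with $\alpha(X)=2M$. Apply Lemma~\ref{count} to these sets with $J=\{1,\dots,2M\}$, $\Delta=o(M)$, and $s_n=\lfloor\alpha(n)\rfloor$, $w_n=\alpha'(n)$ for $n\le X$.
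\end{proof}

\section{Proof of Theorem~\ref{exp}}\label{SecExp}

\subsection{A cancellation lemma}

We quote the following classical result.

\begin{theorem}[Weyl \cite{We16}]\label{weyl}
If a real polynomial $g$ has an irrational coefficient other than its constant term, then $\sum_{0\le h<H}e(g(h))=o(H)$. If $g$ has a fixed leading term $\xi x^k$ with $k\ge1$ and $\xi\notin\Q$, this holds uniformly in the other coefficients.
\end{theorem}

The uniformity is part of the usual proof: differencing $k-1$ times leaves geometric sums whose ratios $e(k!\,h_1\cdots h_{k-1}\xi)$ do not involve the other coefficients.

For a real function $f$ on $[N,2N]$, put
\[
\sigma_N(f):=\frac1N\max_I\bigg|\sum_{n\in I}e(f(n))\bigg|,
\]
where $I$ ranges over the subintervals of $[N,2N]$. Summation by parts shows that
\begin{equation}\label{bv}
\sigma_N(f+g)\ll\sigma_N(f)\qquad\text{if }g'\ll1/N\text{ on }[N,2N].
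\end{equation}
When we speak of sequences $f_N$ or $\beta_N$, the index $N$ runs through an arbitrary sequence of reals tending to infinity.

\begin{lemma}\label{key}
Fix $k\in\N$ and $\omega\in\R$. Let $f_N\in C^{k+1}[N,2N]$ be real functions with
\[
f_N^{(k)}(x)/k!=\omega+\lambda_N(x),\qquad\lambda_N(x)\to0.
\]
If $\omega$ is rational, assume also that
\[
N^k|\lambda_N(x)|\to\infty\qquad\text{and}\qquad\lambda_N'(x)\ll|\lambda_N(x)|/N.
\]
If these conditions hold uniformly for $x\in[N,2N]$, then $\sigma_N(f_N)\to0$.
\end{lemma}

\begin{proof}
To each integer $x\in[N,2N]$ we attach a step $q$ and an irrational number $\xi$. All estimates below are uniform in $x$.

If $\omega$ is irrational, let $q=1$ and $\xi=\omega$. If $\omega$ is rational, let $q$ be the least positive multiple of its denominator with $q^k|\lambda_N(x)|\ge\sqrt2$, and let $\xi=\pm\sqrt2$ have the sign of $\lambda_N(x)$. In this case $q\to\infty$, so $q^k\lambda_N(x)=\xi+o(1)$ by minimality, and therefore $q=o(N)$. Moreover $(\log|\lambda_N|)'\ll1/N$, so $\lambda_N$ changes only by a factor $1+o(1)$ over distances $O(q)$. In both cases, then, for each fixed $H$,
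\begin{equation}\label{tuned}
q^kf_N^{(k)}(t)/k!\equiv\xi+o(1)\pmod1\qquad(x\le t\le\min(x+Hq,2N)).
\end{equation}

Given $\eps>0$, use Theorem~\ref{weyl} to fix $H$ such that $|\sum_{0\le h<H}e(g(h))|\le\eps H$ whenever $g$ has leading term $\xi h^k$. This is possible since $\xi$ takes at most two values. A block of integers $[x,x+Hq)\subseteq[N,2N]$ is the disjoint union of the $q$ progressions $\{y+qh:0\le h<H\}$ with $x\le y<x+q$. On each of them, Taylor's formula with Lagrange's remainder and \eqref{tuned} give
\[
f_N(y+qh)\equiv\xi h^k+(\text{a polynomial in $h$ of degree}<k)+o(1)\pmod1.
\]
So the sum of $e(f_N(n))$ over the block has modulus at most $(\eps+o(1))Hq$. Any subinterval of $[N,2N]$ can be tiled from left to right by such blocks, leaving $o(N)$ integers uncovered. Hence $\sigma_N(f_N)\le\eps+o(1)$.
\end{proof}

\subsection{Sub-polynomial phases}

\begin{lemma}\label{phases}
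Let $\alpha$ be as in Theorem~\ref{exp}. If $\beta_N$ is bounded and $|\beta_N|\alpha'(N)\gg1$, then $\sigma_N(\beta_N\alpha)\to0$.
\end{lemma}

\begin{proof}
The hypotheses pass to subsequences, so it is enough to obtain the conclusion along some subsequence. Assume that $\beta_N\to\beta$. Let $k\ge1$ be least such that $\beta_N\alpha^{(k)}(N)\to0$ along a subsequence, and pass to that subsequence. Such a $k$ exists by Lemma~\ref{hardy}(a). We have $k\ge2$ by hypothesis, and by minimality
\begin{equation}\label{minimal}
|\beta_N\alpha^{(k-1)}(N)|\gg1.
\end{equation}
If $N^k|\beta_N\alpha^{(k)}(N)|\to\infty$, then Lemma~\ref{hardy}(b) shows that Lemma~\ref{key} applies with $\omega=0$, and we are done.

We may thus assume that $N^k\beta_N\alpha^{(k)}(N)$ is bounded. We claim that $\alpha$ is then nearly a polynomial. By \eqref{minimal}, the Hardy field function $x^k\alpha^{(k)}/\alpha^{(k-1)}$ is bounded along our sequence, and hence eventually bounded. Thus $(\log|\alpha^{(k-1)}|)'\ll x^{-k}$ is integrable, and $\alpha^{(k-1)}$ has a finite nonzero limit. Consequently $\alpha^{(k)}\ll x^{-k}$, and $\beta\neq0$ by \eqref{minimal}. Integrating $k-1$ times gives
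\[
(\alpha-p)'\ll1/x
\]
for some $p\in\R[x]$ with $p(0)=0$ and leading term $ax^d$, where $d=k-1$ and $a\ne0$.

By \eqref{bv}, it remains to show that $\sigma_N(\beta_Np)\to0$. If $N^d|\beta_N-\beta|\to\infty$, apply Lemma~\ref{key} to the $d$th derivative, with $\omega=\beta a$ and the constant function $\lambda_N=(\beta_N-\beta)a$. Otherwise we may assume that $\beta_N-\beta\ll N^{-d}$, and \eqref{bv} gives $\sigma_N(\beta_Np)\ll\sigma_N(\beta p)$. Since $\alpha-p\ll\log x$ and $\beta\ne0$, condition \eqref{logfar} forces $\beta p\notin\Q[x]$. So $\sigma_N(\beta p)\to0$ by Theorem~\ref{weyl}.
\end{proof}

\subsection{The weight and the integer part}

For a sub-polynomial $\alpha$ tending to $+\infty$, put $V_N:=\max_{[N,2N]}\alpha'$ and
\[
E_N(\beta):=\sum_{N<n\le2N}\alpha'(n)e(\beta\alpha(n))-\int_{\alpha(N)}^{\alpha(2N)}e(\beta u)\,du.
\]
By Lemma~\ref{hardy}(b), $V_N\asymp\alpha'(N)$ and $NV_N\asymp\alpha(2N)-\alpha(N)$. The next lemma does not assume \eqref{logfar}, and it will be used again in Section~\ref{SecColor}.

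\begin{lemma}\label{weight}
Let $K>0$ and $\eps\ge0$. Suppose that $\limsup\sigma_N(\beta_N\alpha)\le\eps$ for every sequence with $|\beta_N|\le K$ and $|\beta_N|\alpha'(N)\gg1$. Then
\[
\sup_{|\beta|\le K}|E_N(\beta)|\le(\eps+o(1))NV_N.
\]
\end{lemma}

\begin{proof}
If not, the bound fails by a fixed multiple of $NV_N$ along some sequence $\beta_N\in[-K,K]$. We may assume that $\beta_NV_N\to0$ or that $|\beta_N|V_N\gg1$. Recall that $\alpha'$ is eventually positive and monotone.

In the first case, view $E_N(\beta_N)$ as the difference between the sum and the integral of $F=\alpha'e(\beta_N\alpha)$ over $(N,2N]$. Then
\[
E_N(\beta_N)\ll\max_{[N,2N]}|F|+\int_N^{2N}|F'|\ll V_N+|\beta_N|NV_N^2=o(NV_N).
\]
In the second case, bound the sum by Abel's inequality and the integral by $1/|\beta_N|$:
\[
|E_N(\beta_N)|\le NV_N\,\sigma_N(\beta_N\alpha)+O(V_N)\le(\eps+o(1))NV_N.
\]
Either way we have a contradiction.
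\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp}]
Write $e_\beta(u)=e(\beta u)$ and
\[
D_X(F):=\sum_{n\le X}\alpha'(n)F(\alpha(n))-\int_0^{\alpha(X)}F(u)\,du.
\]
Lemmas~\ref{phases} and~\ref{weight} give $E_N(\beta)=o(\alpha(2N)-\alpha(N))$, uniformly for bounded $\beta$. Summing over $N=X/2,X/4,\dots$, down to a large constant, we get
\begin{equation}\label{smooth}
D_X(e_\beta)=o(\alpha(X))\qquad\text{uniformly for bounded }\beta.
\end{equation}

We have $\int_0^Ye(\theta\lfloor u\rfloor)\,du=\sum_{1\le m\le Y}e(\theta m)+O(1)$. By periodicity and compactness, it therefore suffices to prove that $D_X(F_X)=o(\alpha(X))$, where $F_X(u)=e(\theta_X\lfloor u\rfloor)$, along any sequence $X\to\infty$ with $\theta_X\to\theta$.

Let $\eps>0$. The function $e(\theta(\lfloor u\rfloor-u))$ is $1$-periodic and Riemann integrable. So there are $1$-periodic trigonometric polynomials $G$ and $R$ with
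\[
|e(\theta(\lfloor u\rfloor-u))-G(u)|+\eps\le R(u)\quad(u\in\R),\qquad\int_0^1R\le2\eps.
\]
For large $X$ we have $|F_X-e_{\theta_X}G|\le R$. Since the weights are positive,
\[
|D_X(F_X)|\le|D_X(e_{\theta_X}G)|+D_X(R)+2\int_0^{\alpha(X)}R.
\]
By \eqref{smooth}, the right side is at most $(4\eps+o(1))\alpha(X)$.
\end{proof}

\section{Proof of Theorem~\ref{color}}\label{SecColor}

\subsection{Integer polynomials}

We begin by restating the polynomial case of Lemma~\ref{key}. What matters is that $Q$ does not depend on the polynomial.

\begin{lemma}\label{leading}
For $d\in\N$ and $\eps>0$ there is $Q\in\N$ with the following property. If $N\ge Q$ and $f(x)=ax^d+\dots\in\R[x]$ satisfies $\sigma_N(f)\ge\eps$, then $a$ lies within $QN^{-d}$ of $Q^{-1}\Z$.
\end{lemma}

\begin{proof}
Otherwise take a counterexample $N_j$, $f_j=a_jx^d+\cdots$ for each $Q=j!$. Reducing $a_j$ modulo $1$ and passing to a subsequence, assume that $a_j\to\omega$. If $\omega$ is rational, then $j!\,\omega\in\Z$ for large $j$, and so $N_j^d|a_j-\omega|>j!\to\infty$. Whether or not $\omega$ is rational, Lemma~\ref{key} gives $\sigma_{N_j}(f_j)\to0$, a contradiction.
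\end{proof}

Let $p\in\Z[x]$ have degree $d\ge1$ and leading coefficient $a>0$. Fix $n_0\in\N$ with $s:=p'(n_0)>0$. For $W\in\N$, Taylor expansion at $n_0$ shows that
\begin{equation}\label{P}
P(x):=\frac{p(n_0+sWx)-p(n_0)}{s^2W}\in x+Wx^2\,\Z[x].
\end{equation}
The leading coefficient of $P$ is the integer $as^{d-2}W^{d-1}$.

\begin{lemma}\label{poly}
For every $\delta>0$ there are arbitrarily large $W$ such that the following holds for all sufficiently large $N$. Any set of at least $\delta P(N)$ integers in $(P(N)/2,P(2N)/2]$ contains $u\neq v$ with $u+v=P(n)$ for some integer $n\in(N,2N]$.
\end{lemma}

\begin{proof}
Put $\eps=\delta/(d2^{d+1})$, take $Q$ from Lemma~\ref{leading}, and let $W$ be any positive multiple of $Qas$. Every prime factor of $M:=Qas^{d-2}W^{d-1}$ divides $W$. By \eqref{P}, $P(x)-P(y)\in(x-y)(1+W\Z)$ for integers $x,y$. Hence $P$ permutes the residues modulo $M$.

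We verify the hypothesis of Lemma~\ref{weight} for $\alpha=P$ and $K=1/2$. Suppose that $N^{1-d}\ll|\beta_N|\le1/2$ and $\sigma_N(\beta_NP)\ge\eps$ along a sequence. Lemma~\ref{leading} gives $\beta_N=j_N/M+O(N^{-d})$ with $j_N\in\Z$, and the bounds on $\beta_N$ show that $M\nmid j_N$ for large $N$. Then $e(j_NP(n)/M)$ sums to zero over any $M$ consecutive integers. By \eqref{bv},
\[
\sigma_N(\beta_NP)\ll\sigma_N(j_NP/M)\le M/N\to0,
\]
a contradiction. So Lemma~\ref{weight} applies.

For $|\theta|\le1/2$, the sum and the integral of $e(\theta u)$ over any interval differ by $O(1)$. Also $NP'(2N)\sim d2^{d-1}P(N)$. Therefore
\[
\bigg|\sum_{N<n\le2N}P'(n)e(\theta P(n))-\sum_{P(N)<m\le P(2N)}e(\theta m)\bigg|\le\Big(\frac\delta4+o(1)\Big)P(N)
\]
uniformly for $|\theta|\le1/2$, and by periodicity for all $\theta$. Now apply Lemma~\ref{count}, with $A_1=A_2$ the given set.
\end{proof}

\subsection{General sub-polynomials}

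\begin{proof}[Proof of Theorem~\ref{color}]
If (i) fails, the even values of $\lfloor\alpha(n)\rfloor$ have an upper bound $L$. Giving $1,\dots,L$ colors of their own, and using two further colors for the remaining odd and even numbers, shows that (ii) fails. It remains to deduce (ii) from either (i) or \eqref{far}. Fix a coloring with $\ell$ colors.

If \eqref{logfar} holds, apply Theorem~\ref{density}(a) to a color class of positive upper density. Otherwise write $\alpha=cp+r$ as in Lemma~\ref{hardy}(c). If $p$ is constant, then $\alpha'\to0$, so $\lfloor\alpha(n)\rfloor$ takes every large integer value and any infinite color class will do. Assume then that $p$ is nonconstant; its leading coefficient is positive.

We may further assume that
\begin{equation}\label{cases}
c\notin\Q,\qquad\text{or}\qquad r\text{ is unbounded},\qquad\text{or}\qquad c=2\text{ and }r\equiv\tfrac12.
\end{equation}
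Indeed, let $c$ be rational and $r$ bounded. Then \eqref{far} fails, so our hypothesis is (i). Choose $M\in\N$ with $Mc\in2\Z$, and $n_1\in\N$ such that $\lfloor\alpha(n_1+Mn)\rfloor$ is even infinitely often. The polynomial $cp(n_1+Mx)-cp(n_1)$ lies in $2\Z[x]$. As $r$ is bounded and eventually monotone, $\lfloor cp(n_1)+r(x)\rfloor$ is eventually constant, and that constant must be even. After increasing $n_1$ by a multiple of $M$, we get $\lfloor\alpha(n_1+Mn)\rfloor=2p_1(n)$ for all $n\in\N$, with $p_1\in\Z[x]$. So $\alpha$ may be replaced by $2p_1+\frac12$.

Take $C\ge1$ with $|r'(x)|\le C/x$ for large $x$, and put $\eta=1/(10C)$ and $\delta=\eta/(30\ell)$. Choose $W$ as in Lemma~\ref{poly}, so large that $\gamma:=cs^2W\ge1$. Then
\[
\alpha(n_0+sWx)=\gamma P(x)+\rho(x),\qquad\rho(x):=cp(n_0)+r(n_0+sWx),
\]
and $|\rho'(x)|\le C/x$ for large $x$. Put $b=\rho(N)/2-1/4$. If $\gamma$ is rational, we let $N\to\infty$ through values with $b\in\Z$. These exist by \eqref{cases} and the intermediate value theorem.

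Let $J$ be the set of integers in $(P(N)/2,P((1+\eta)N)/2]$, so that $|J|\ge(\eta/2-o(1))P(N)$. At least $(1/10-o(1))|J|$ of its elements $u$ satisfy
\[
\|\gamma u+b\|\le1/10.
\]
For irrational $\gamma$ this follows from the equidistribution of $\gamma u$, which is uniform under translation. If $\gamma$ has denominator $q$, then $\gamma u+b$ runs periodically through $0,1/q,\dots,(q-1)/q$ modulo $1$, and at least a tenth of these points lie in $[0,1/10]$.

For such $u$, let $x_u$ be the integer nearest to $\gamma u+b$. The $x_u$ are distinct because $\gamma\ge1$. They are positive for large $N$, because $u\gg N$ and $b\ll\log N$. For large $N$, at least $\delta P(N)$ of them share a color. Lemma~\ref{poly} gives $u\neq v$ with $x_u,x_v$ of that color and $u+v=P(n)$, where $n\in(N,2N]$. As $u,v\in J$, we have $n\le(1+\eta)N$, and so $|\rho(n)-\rho(N)|\le C\eta=1/10$. Therefore
\[
\alpha(n_0+sWn)=(\gamma u+b)+(\gamma v+b)+(\rho(n)-\rho(N))+\tfrac12
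\]
lies within $3/10$ of $x_u+x_v+\frac12$. Its integer part is $x_u+x_v$.
\end{proof}

\begin{remark}
The proof includes the case where $c$ is irrational and $r$ is bounded, as for $\alpha(x)=\sqrt2\,x^2$. Such functions satisfy \eqref{far}, but lie outside the assumption of an unbounded remainder made in \cite[Section 5]{BPR26}.
\end{remark}

\section{Sub-polynomials without the density property}\label{SecFail}

This section proves Theorem~\ref{density}(b), and is independent of Sections~\ref{SecReduce}--\ref{SecColor}. The following fact is \cite[Lemma 7.1]{BPR26}, where it is deduced from the classification of polynomials that permute the residues modulo infinitely many primes. A weak form of Wan's bound on value sets \cite{Wa93} is enough, and we prove it with power sums, in the spirit of \cite{Tu95}.

\begin{lemma}\label{sparse}
If $p\in\Z[x]$ has degree $d\ge2$, then the proportion of residues modulo $q$ attained by $p$ is arbitrarily small for suitable $q\in\N$.
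\end{lemma}

\begin{proof}
By Schur's variant of Euclid's argument, the nonconstant polynomial $p(x+1)-p(x)$ has a root modulo infinitely many primes $\ell$. Take such an $\ell>d$ not dividing the leading coefficient of $p$, and put $\mu(y)=|\{x\in\F_\ell:p(x)=y\}|-1$. Then $\mu$ is not identically zero, it has sum zero, and $-1\le\mu<\ell$. Polynomials of degree less than $\ell-1$ sum to zero over $\F_\ell$, so in $\F_\ell$
\[
\sum_y\mu(y)y^j=\sum_xp(x)^j-\sum_yy^j=0\qquad(0\le j<(\ell-1)/d).
\]
By Vandermonde's determinant, $\mu$ is nonzero at more than $(\ell-1)/d$ points. It equals $-1$ at half of them or more, so $p$ omits at least $\ell/(4d)$ residues. Modulo a product of $k$ distinct such primes, the proportion attained is at most $(1-1/(4d))^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}(b)]
Write $\alpha=cp+r$ as in Lemma~\ref{hardy}(c), with $|r'(x)|\le C/x$ for large $x$. Here $\deg p\ge2$. By Lemma~\ref{sparse}, we can choose $q$ and a real number $t$ at distance greater than $2C+3$ from $cp(\Z)+cq\Z$. By compactness, there are $z\in\R$ and integers $N_1<N_2<\cdots$, with $N_1$ as large as we like, such that each $r(N_j)$ is within $1$ of $z+cq\Z$.

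The set $B$ of positive integers within $1/2$ of $(t+z)/2+cq\Z$ has bounded gaps. Hence
\[
A:=B\cap\bigcup_j\,[\alpha(N_j),2\alpha(N_j)]
\]
has positive upper density. Suppose that $x+y=\lfloor\alpha(n)\rfloor$ with $x,y\in A$, where $\max(x,y)$ lies in the $j$th interval. Then $\alpha(N_j)\le\alpha(n)<4\alpha(N_j)+1<\alpha(3N_j)$. So $N_j\le n\le3N_j$ and $|r(n)-r(N_j)|\le2C$. Modulo $cq$, the number $\alpha(n)$ is within $2$ of $t+z$, and $r(n)$ is within $2C+1$ of $z$. Thus $cp(n)$ is within $2C+3$ of $t+cq\Z$, contrary to the choice of $t$.
\end{proof}

\begin{thebibliography}{BPR26}

\bibitem[AS25]{AS25} D. Altman and M. Sawhney, \emph{On polynomial progressions via transference}, arXiv:2506.13010 (2025).

\bibitem[BPR26]{BPR26} V. Bergelson, H. Pan and S. Rodr\'iguez-Mart\'in, \emph{An ergodic approach to equations of the form $x+y=\lfloor\alpha(n)\rfloor$}, arXiv:2609.20727 (2026).

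\bibitem[Bos81]{B81} M. Boshernitzan, \emph{An extension of Hardy's class $L$ of ``orders of infinity''}, J. Analyse Math. \textbf{39} (1981), 235--255.

\bibitem[Bos94]{B94} M. Boshernitzan, \emph{Uniform distribution and Hardy fields}, J. Anal. Math. \textbf{62} (1994), 225--240.

\bibitem[ESS89]{ESS89} P. Erd\H os, A. S\'ark\"ozy and V. T. S\'os, \emph{On a conjecture of Roth and some related problems I}, in: Irregularities of Partitions, Springer, 1989, 47--59.

\bibitem[Fra09]{Fr09} N. Frantzikinakis, \emph{Equidistribution of sparse sequences on nilmanifolds}, J. Anal. Math. \textbf{109} (2009), 353--395.

\bibitem[Fur77]{Fu77} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem[Gre05]{Gr05} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) \textbf{161} (2005), 1609--1636.

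\bibitem[KP24]{KP24} G. Karagulyan and I. Petrosyan, \emph{On a criterion of uniform distribution}, arXiv:2408.07061 (2024).

\bibitem[KS06]{KS06} A. Khalfalah and E. Szemer\'edi, \emph{On the number of monochromatic solutions of $x+y=z^2$}, Combin. Probab. Comput. \textbf{15} (2006), 213--227.

\bibitem[PSS23]{PSS23} S. Peluse, A. Sah and M. Sawhney, \emph{Effective bounds for Roth's theorem with shifted square common difference}, arXiv:2309.08359 (2023).

\bibitem[Ros83]{R83} M. Rosenlicht, \emph{Hardy fields}, J. Math. Anal. Appl. \textbf{93} (1983), 297--311.

\bibitem[S\'ar78]{S78} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers I}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 125--149.

\bibitem[Tur95]{Tu95} G. Turnwald, \emph{A new criterion for permutation polynomials}, Finite Fields Appl. \textbf{1} (1995), 64--82.

\bibitem[Wan93]{Wa93} D. Wan, \emph{A $p$-adic lifting lemma and its applications to permutation polynomials}, in: Finite Fields, Coding Theory, and Advances in Communications and Computing, Dekker, 1993, 209--216.

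\bibitem[Wey16]{We16} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}
\end{document}
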